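\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{examp}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Consistent manifold representation without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berry and Sauer conjectured that the clique complex of the \emph{continuous $k$-nearest neighbors} (CkNN) graph has the homology of the sampled manifold in the large data limit, even when the manifold is not compact. It is shown that the answer is decided by the tail of the sampling density. For manifolds with conical ends and densities with regular tails, CkNN with a bounded scale parameter can be tuned to recover the homotopy type if and only if the density decays faster than every power. For power laws and a large scale parameter, the complex has instead the homotopy type of the one-point compactification, so it reports the Betti numbers in reverse order. For some heavier tails every choice of parameters fails, which disproves the conjecture in general. As an application of the method, we give an unweighted graph, with no tuning parameter, that recovers the homotopy type for \emph{every} probability measure whose support is a tame manifold of given dimension without boundary. No method can do this if boundaries are allowed.
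\end{abstract}

\maketitle

\section{Introduction}

Recovering the topology of a manifold from a random sample is a basic task of topological data analysis. When the manifold is compact, a dense sample and a small fixed radius suffice \cite{Lat,NSW}. Many common distributions, starting with the Gaussian, have unbounded support. However large the sample is, its outermost points remain sparse, and a complex built on all of the data must place them correctly.

Two lines of work address this difficulty. The first studies complexes of fixed radius. Unless the tail is lighter than exponential, the outer points create spurious homology, known as \emph{crackle} \cite{ABW,OA,dK2}. De Kergorlay \cite{dK1} showed that suitably chosen variable bandwidths remove crackle from \v{C}ech complexes of light-tailed densities on $\R^d$, where the homology to be recovered is trivial.

The second line lets the data choose the local radius. Berry and Sauer \cite{BS} introduced the CkNN graph for this purpose. They conjectured that its Vietoris--Rips (VR) complex has the homology of the manifold in the limit, and they proposed noncompact data as a main use. Hickok \cite{Hic} proved a convergence theorem on compact manifolds for a related \v{C}ech complex, built from the exact density-scaled geodesic distance. To our knowledge there is no earlier theorem on the homology of the CkNN complex of a noncompact manifold.

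In this article we show that the conjecture is true for light tails and false for heavy ones. The dividing line is polynomial decay, far beyond the exponential line for a fixed radius. On the heavy side, a small scale leaves outliers isolated. For power laws, a large scale joins the outliers to each other and closes up the manifold at infinity.

This leaves the question behind the conjecture: can some single unweighted graph recover the topology under arbitrary sampling? We show that it can, for tame manifolds without boundary, with no condition on the measure except that its support is the manifold. With boundaries it cannot.

Section \ref{sec2} describes the construction and our assumptions, with two examples. Section \ref{sec3} states the deterministic reconstruction theorem on which the positive results rest. Section \ref{sec4} contains the results on CkNN, and Section \ref{sec5} the graph for arbitrary measures. All proofs are given in Section \ref{sec6}, and Section \ref{sec7} lists what remains open.

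\section{Continuous scaling on unbounded data}\label{sec2}

\subsection{The graph and the manifold}

Let $\M$ be a closed subset of $\R^n$ that is a $C^2$ submanifold of dimension $m\ge1$, with compact (possibly empty) boundary. Let $X$ consist of $N$ independent samples from $\mu=q\,dV$ on $\M$. For $z\in\R^n$, let $\rho(z)$ be the radius of the smallest closed ball about $z$ containing $k+1$ points of $X$. At a sample point this is the distance to the $k$-th nearest neighbor. The CkNN graph joins $x,y\in X$ when
\[ |x-y|<\delta\sqrt{\rho(x)\rho(y)}. \]
We write $K$ for its clique (VR) complex. The function $\rho$ is $1$-Lipschitz. Substituting $\rho(y)\le\rho(x)+|x-y|$ shows that every edge at $x$ satisfies
\begin{equation}\label{edge} |x-y|<(\delta+\delta^2)\rho(x). \end{equation}

For $x\in\M$, let $v(x)$ be the orthogonal projection of the vector $x$ onto $T_x\M$.

\begin{assum}[Tame ends]\label{A1}
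There are $a\le1$, $0<b<1$ and $R_0\ge1$ with $\partial\M\subset B(0,R_0/2)$ such that the following holds. Put
\[ \jp{x}=\max\{|x|,R_0\},\qquad \ell(x)=b\jp{x}^a,\qquad E=\{x\in\M:|x|\ge R_0\}. \]
For each $x\in E$ we have $|v(x)|\ge b|x|$, and inside $B(x,\ell(x))$ the set $\M$ coincides with the image of a chart $\Phi(u)=x+u+F(u)$. Here $u\in T_x\M$, $F(u)\perp T_x\M$, $F(0)=0$, $DF(0)=0$ and $\|D^2F\|\le1/\ell(x)$. The ends are called \emph{conical} if $a=1$.
\end{assum}

Euclidean space with finitely many disjoint balls removed has conical ends, as do hyperboloids. A paraboloid has $a=1/2$ and a cylinder has $a=0$. Compact manifolds satisfy the assumption trivially.

\begin{assum}[Regular tails]\label{A2}
The density $q$ is continuous and positive on $\M$, and $C^1$ on $E$. There is a nondecreasing function $\kappa>0$, with $\kappa(2r)/\kappa(r)$ bounded, such that on $E$
\[ b\,\kappa(|x|)\le -x\cdot\nabla\log q\le |x|\,|\nabla\log q|\le\kappa(|x|). \]
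\end{assum}

Thus $\kappa$ is the local decay exponent, up to constants. It is a multiple of $r^\gamma$ for $q\propto\exp(-|x|^\gamma)$, of $r^2$ for Gaussian mixtures on $\R^m$, and of $\log r$ for log-normal tails. It is constant for power laws. We have $\kappa\to\infty$ exactly when $q$ decays faster than every power. No symmetry is required, only that the direction of decay stays away from the directions perpendicular to $x$. A condition of this kind is familiar from the study of Metropolis chains \cite{JH}. Both assumptions survive decreasing $b$ or increasing $R_0$.

The spectral theory in \cite{BS} assumes instead that the metric $q^{2/m}g$ has bounded geometry. That metric has volume one, so this cannot hold on a noncompact manifold without boundary. We read the conjecture as applying to densities like those in the examples of \cite{BS}.

\subsection{Examples: a light tail and a heavy tail}

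\begin{examp}\label{ex1}
Example 3 of \cite{BS} is a planar Gaussian with the annulus $1/4<|x|<3/4$ removed. The experiments there find Betti numbers $\beta_0=2$ and $\beta_1=1$. Here $a=1$ and $\kappa(r)=r^2$, and Theorem \ref{light} will show that this answer persists as $N\to\infty$ for suitable $k$ and $\delta$.
\end{examp}

\begin{examp}\label{ex2}
Let $\M=\R^m$ and $q\propto(1+|x|^2)^{-m}$, and replace $\rho$ by its idealization $q^{-1/m}\propto1+|x|^2$. Stereographic projection $\psi:\R^m\to S^m$ carries $q$ to the uniform distribution, and
\[ |\psi(x)-\psi(y)|=\frac{2|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}}. \]
So the graph is exactly the fixed-radius graph of a uniform sample of the sphere. It sees $S^m$ rather than $\R^m$. Theorem \ref{plus} shows that the empirical bandwidth behaves in the same way for all power laws.
\end{examp}

\section{Reconstruction with a slowly varying bandwidth}\label{sec3}

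\begin{Def}
A graph construction \emph{recovers} $\M$ if its clique complex is homotopy equivalent to $\M$ with probability tending to one (w.h.p.) as $N\to\infty$.
\end{Def}

This implies topological consistency in the sense of \cite{BS}. Our negative results will contradict that weaker property as well.

A finite sample can only be dense in a compact part of $\M$, which we describe as a sublevel set. A \emph{height function} is a continuous $f:\M\to\R$ with compact sublevel sets that is $C^1$ on $E$ and satisfies
\begin{equation}\label{angle} x\cdot\nabla f\ge b\,|x|\,|\nabla f|>0\quad\text{on }E. \end{equation}
For instance, $|x|$ is a height function. Let $\pi$ be the nearest-point projection onto $\M$, and let $\iota$ be the map from a complex to $\R^n$ that fixes the vertices and is affine on simplices.

\begin{thm}[Reconstruction]\label{recon}
Under Assumption \ref{A1} there is $\eta>0$ with the following property. Let $S$ be a sublevel set of a height function, with $\M\cap B(0,4R_0)\subset S$. Let $Y\subset S$ be finite, and let $h:S\to(0,\infty)$ satisfy, for all $s\in S$,
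\begin{enumerate}
\item[(R1)] $h(s)\le\eta\,\ell(s)$;
\item[(R2)] $|h(y)-h(s)|\le\eta h(s)$ for all $y\in S\cap B(s,h(s)/\eta)$;
\item[(R3)] $d(s,Y)<\eta h(s)$.
\end{enumerate}
Let $K_Y$ be the clique complex of the graph on $Y$ with edges $|x-y|<\sqrt{h(x)h(y)}$. Then $\pi\iota:K_Y\to\M$ is a homotopy equivalence. The same holds for $S=\{x\in\M:R\le|x|\le2R\}$ with $R>4R_0$, if the target $\M$ is replaced by $E$.
\end{thm}

The constant $\eta$ does not depend on $S$, and neither the curvature of $\partial S$ nor the ratio $\max h/\min h$ is restricted. This is what we need beyond the reconstruction theorems of \cite{Lat,Kim}.

\section{The densities for which CkNN is consistent}\label{sec4}

\begin{thm}[Light tails]\label{light}
Under Assumptions \ref{A1} and \ref{A2} there are $\delta_0,C_0,c_0>0$ such that CkNN recovers $\M$ whenever
\[ \delta\le\delta_0,\qquad k\ge(\log N)^{C_0/\delta}, \]
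and one of the following holds:
\begin{enumerate}
\item[(a)] the ends are conical, $\kappa\to\infty$, $\delta$ is fixed and $k\le N/2$;
\item[(b)] $\kappa(r)$ is a multiple of $r^\gamma$ with $\gamma>1-a$, and $\log k\le(\log N)^{c_0}$. Here $\delta$ may depend on $N$.
\end{enumerate}
\end{thm}

No outlier is discarded. The single choice $\delta=1/\log\log N$, $k=\lceil\exp((\log\log N)^3)\rceil$ works for all manifolds and densities in (b). The lower bound on $k$ has the right form.

\begin{prop}[Number of neighbors]\label{sharp}
For the standard Gaussian on $\R^m$, $m\ge2$, there is $c>0$ such that the graph has an isolated vertex w.h.p.\ if $\delta\le c$ and $k\le\min\{(\log N)^{c/\delta},N/2\}$.
\end{prop}

Polynomial decay is a barrier.

\begin{thm}[Heavy tails]\label{heavy}
Let $\M$ be unbounded with conical ends, and let Assumption \ref{A2} hold with $\kappa$ bounded.
\begin{enumerate}
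\item[(a)] Fix $j\ge1$ and $\delta_1>0$. With probability bounded away from zero as $N\to\infty$, the graph has at least $j$ isolated vertices for all $k\le N/2$ and $\delta\le\delta_1$.
\item[(b)] Suppose $q\propto|x|^{-m}(\log|x|)^{-1}(\log\log|x|)^{-2}$ for large $|x|$. Then w.h.p., for every $k\le N-2$ and every $\delta>0$, the complex $K$ is disconnected or contractible.
\end{enumerate}
\end{thm}

Theorems \ref{light}(a) and \ref{heavy}(a) give the dichotomy stated in the abstract. Theorem \ref{heavy}(b) disproves the general conjecture. On the one-sheeted hyperboloid, for example, no parameters give the correct homology, even if they are chosen after seeing the data.

For power laws, isolated vertices can be removed by increasing $\delta$. The complex then converges to a different space, the one-point compactification $\M^+$.

\begin{thm}[Compactification]\label{plus}
Let $\M$ be unbounded and without boundary, with conical ends and $|v(x)|/|x|\to1$ at infinity. Let $q$ be continuous and positive, and suppose $|x|^\alpha q(x)$ has a finite positive limit at infinity for some $\alpha>m$. Let $k/\log N\to\infty$ and $k/N\to0$. There is $C$ such that, for every sufficiently large fixed $\delta$,
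\[ \liminf_{N\to\infty}\ \mathbb{P}(K\simeq\M^+)\ \ge\ 1-C\delta^{-2(\alpha-m)}. \]
\end{thm}

Hence $K\simeq\M^+$ w.h.p.\ if $\delta\to\infty$ slowly enough. With $\mathbb{Z}/2$ coefficients, Poincar\'e duality gives $\tilde H^j(\M^+)=H^j_c(\M)\cong H_{m-j}(\M)$. The reduced Betti numbers of $K$ are then
\[ \tilde\beta_j(K)=\beta_{m-j}(\M). \]
Cauchy data on a line produce a circle, and distinct unbounded components of $\M$ are merged into one cluster.

\section{A further application: arbitrary sampling measures}\label{sec5}

The following construction makes no use of a density. It finds a region where the sample can be checked to have no gaps, and attaches the remaining points as leaves.

\medskip\hrule\smallskip
\noindent{\bf Algorithm 1.} Certified core with leaves.
\smallskip\hrule\smallskip
\noindent{\bf Inputs:} a finite set $X\subset\R^n$ and the dimension $m$.
\begin{enumerate}
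\item Call an integer $j\ge1$ \emph{certified} if $X$ meets $\bar B(0,j)$ and each $x\in X\cap\bar B(0,j+1)$ is the center of a flat closed $m$-disc of radius $e^{-j}$, all of whose points are within $e^{-j}/j$ of $X$.
\item Let $J$ be the largest certified $j\le\#X$. If there is none, return no edges.
\item Join the points of the \emph{core} $X\cap\bar B(0,J)$ at distance less than $e^{-J}$.
\item Join every other point to one nearest core point.
\end{enumerate}
\hrule\medskip

\begin{thm}[Universal consistency]\label{univ}
Let $\M$ satisfy Assumption \ref{A1}, with any $a$, and have no boundary. Let $x_1,x_2,\dots$ be any dense sequence in $\M$. For all large $N$, the clique complex of the graph that Algorithm 1 builds on $\{x_1,\dots,x_N\}$ is homotopy equivalent to $\M$. In particular, this holds almost surely for independent samples from any probability measure with support $\M$.
\end{thm}

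For compact manifolds, Dey, Dong and Wang \cite{DDW} infer homology without parameters, using a nested pair of complexes. Testing whether a point is surrounded by its neighbors goes back at least to Funke and Ramos \cite{FR}. Theorem \ref{univ} uses one complex and allows $\M$ to be noncompact. The hypothesis on the boundary cannot be dropped.

\begin{prop}[Boundaries]\label{imposs}
No estimator of $\beta_1$ is consistent both for all smooth positive densities on $\R^2$ and for all smooth positive densities on complements of open discs in $\R^2$.
\end{prop}

\section{Convergence of the clique complexes}\label{sec6}

The letters $c,C$ denote positive constants that depend only on $\M$ and $q$ unless stated otherwise, and $\asymp$ means equality up to such constants. We use three standard tools.

First, a vertex $x$ is \emph{dominated} by $y\ne x$ if $x$ and all neighbors of $x$ are adjacent or equal to $y$. The link of $x$ is then a cone, so deleting $x$ preserves the homotopy type of the clique complex.

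Second, the carrier lemma \cite[Lemma 10.1]{Bj}: if each simplex $\sigma$ of a complex is assigned a contractible subspace of a target space, increasing with $\sigma$, then any two maps sending each $\sigma$ into its subspace are homotopic.

Third, the relative Vapnik--Chervonenkis inequality \cite{BBL}: w.h.p.\ all Euclidean balls $B$ satisfy
\begin{equation}\label{VC} \big|\#(X\cap B)-N\mu(B)\big|\le C\big(\sqrt{N\mu(B)\log N}+\log N\big). \end{equation}
We assume \eqref{VC} throughout. In particular, if $k\le N/2$, then a fixed large ball contains $k+1$ points, so $\rho(z)\le C\jp{z}$ for all $z$.

\subsection{Local geometry}

The charts of Assumption \ref{A1}, together with compactness of the rest of $\M$, give the usual facts about sets of positive reach \cite{Fed}. For $s\in\M$ and $r\le c\ell(s)$:
\begin{itemize}
\item $\pi$ is defined and continuous on $B(s,r)$;
\item segments with endpoints in $\M\cap B(s,r)$ lie within $Cr^2/\ell(s)$ of $\M$;
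\item $\mathrm{vol}(\M\cap B(s,r))\asymp r^m$, and if $\partial\M=\emptyset$ this volume is $(1+O(r/\ell(s)))\,\omega_mr^m$, where $\omega_m$ is the volume of the unit ball.
\end{itemize}
Put $e(x)=v(x)/|v(x)|$ on $E$. Along the flow of $e$, the norm $|x|$ increases at a rate between $b$ and $1$. Hence $E$ is the product of the compact manifold $\M\cap\{|x|=R_0\}$ with a half-line. Its finitely many components are the \emph{ends}.

\begin{lem}\label{cone}
Let $f$ satisfy \eqref{angle}, let $s\in\M$ with $|s|>2R_0$, and let $\Phi$ be the chart at $s$. For $|u|\le b^2\ell(s)/200$ we have $|e(\Phi(u))-e(s)|\le b/32$. Moreover,
\[ \partial_w(f\circ\Phi)(u)\ge\tfrac b2\,|\nabla f(\Phi(u))| \]
for all unit vectors $w\in T_s\M$ with $|w-e(s)|\le b/8$.
\end{lem}

\begin{proof}
Put $c_1=b^2/200$ and $y=\Phi(u)$. Then $\|DF(u)\|\le c_1$, so the projections onto $T_y\M$ and $T_s\M$ differ by at most $c_1$. Also $|y-s|\le2c_1|s|$. Thus $|v(y)-v(s)|\le3c_1|s|$, and $|e(y)-e(s)|\le6c_1/b\le b/32$. It follows that $|D\Phi(u)w-e(y)|\le b/2$. Finally, \eqref{angle} gives $e(y)\cdot\nabla f(y)\ge b|\nabla f(y)|$.
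\end{proof}

The next lemma is a perturbed form of an argument of Latschev \cite{Lat}, which was stated for star-shaped sets in \cite[Lemma 5.3]{AFV}.

\begin{lem}\label{star}
Let $\Lambda\ge1$, $\lambda=1/(4(\Lambda+1)^2)$ and $0<\epsilon\le\lambda/12$. Let $T\subset\bar B(o,\Lambda)$ be star-shaped about $o$. Let $V$ be finite, with every point of $V$ within $\epsilon$ of $T$ and conversely. If a graph on $V$ joins all pairs at distance at most $1-\epsilon$, and none at distance more than $1+\epsilon$, then its clique complex is contractible.
\end{lem}

\begin{proof}
Delete vertices in decreasing order of distance from $o$. Let $x$ be the farthest remaining vertex and $R=|x-o|$. If $R\le1/3$, the remaining vertices form a clique. Otherwise put $x'=x+\lambda(o-x)$. This point is within $\epsilon$ of $T$, hence within $2\epsilon$ of some $y\in V$. Since $|y-o|\le(1-\lambda)R+2\epsilon<R$, the vertex $y$ remains and differs from $x$. If a remaining vertex $z$ is adjacent or equal to $x$, then
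\begin{align*}
|z-x'|^2&=(1-\lambda)|z-x|^2+\lambda|z-o|^2-\lambda(1-\lambda)R^2\\
&\le(1-\lambda)(1+\epsilon)^2+\lambda^2R^2\le1-\lambda/2 .
\end{align*}
So $|z-y|\le1-\lambda/4+2\epsilon\le1-\epsilon$, and $y$ dominates $x$.
\end{proof}

\subsection{Reconstruction}

\begin{proof}[Proof of Theorem \ref{recon}]
Let $S$ be a sublevel set of $f$. An edge $xy$ is shorter than $\max\{h(x),h(y)\}$. By (R2) at the endpoint with the larger value, $h(x)$ and $h(y)$ agree up to a factor $1+O(\eta)$.

\emph{Step 1: contractible neighborhoods.} Put $A=16/b+2$ and fix $\Lambda\ge1$. We claim that if $\eta$ is small in terms of $\Lambda$, then for $s\in S$ and $h(s)\le r\le\Lambda h(s)$ there is a set $V(s,r)$ that spans a contractible subcomplex and satisfies
\[ Y\cap B(s,r)\subset V(s,r)\subset Y\cap B(s,Ar). \]

Put $o=s$ if $|s|\le2R_0$, and $o=s-(16r/b)e(s)$ otherwise. Let $T$ be the union of the segments $[o,y]$ with $y\in S\cap B(s,r)$. Then $T$ lies within $Cr^2/\ell(s)$ of $S$. In the first case this holds because $S=\M$ near $s$. In the second, write $y=\Phi(u)$. The direction from $-(16r/b)e(s)$ to $u$ is within $b/8$ of $e(s)$, so $f\circ\Phi$ increases along that segment by Lemma \ref{cone}. Its image under $\Phi$ therefore lies in $S$, and it differs from $[o,y]$ by at most $2\sup|F|\le Cr^2/\ell(s)$.

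By (R1)--(R3), every point of $T$ is within $\epsilon h(s)$ of $Y$, where $\epsilon=C\Lambda^2\eta$. Let $V(s,r)$ be the set of points of $Y$ within $\epsilon h(s)$ of $T$. By (R2), Lemma \ref{star} applies in units of $h(s)$, with $A\Lambda$ in place of $\Lambda$. This proves the claim.

\emph{Step 2: a retraction.} Move each point of $\M\setminus S$ along $-e$ until it meets $S$. By \eqref{angle} the flow crosses the level sets of $f$ transversally, so this defines a deformation retraction $P_0:\M\to S$. Put $A'=128/b+4$. We claim that
\[ |P_0(z)-s|\le A'h(s)\qquad\text{if } s\in S,\ z\in\M,\ |z-s|\le4h(s). \]
If $|s|\le2R_0$, then $z\in S$. Otherwise follow the flow from $z$ for length $t=128h(s)/b$. By Lemma \ref{cone}, the chart coordinate $u$ of the endpoint satisfies $|u+te(s)|\le4h(s)+tb/32=tb/16$. So the direction of $-u$ is within $b/8$ of $e(s)$, and $f(\Phi(u))\le f(s)$. The flow has therefore met $S$ by then.

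Consequently $P=P_0\pi$ is a retraction of $U=\bigcup_{s\in S}B(s,2h(s))$ onto $S$, and it sends $B(s,2h(s))$ into $\bar B(s,A'h(s))$.

\emph{Step 3: maps in both directions.} We have $\iota(K_Y)\subset U$, so $\phi=P\iota$ maps $K_Y$ to $S$. The balls $B(x,h(x)/4)$, $x\in Y$, cover $S$, and the centers of balls containing a common point of $S$ form a clique. A subordinate partition of unity thus defines $g:S\to K_Y$ with $|\iota g(z)-z|\le h(z)/2$. Applying $P$ to the straight-line homotopy shows that $\phi g\simeq\mathrm{id}_S$. Also, if $x$ is a vertex of a simplex $\sigma$, then $\sigma$ and $g\phi(\sigma)$ lie in the subcomplex spanned by $Y\cap B(x,(A'+1)h(x))$.

\emph{Step 4: $g\phi$ is homotopic to the identity.} We enlarge neighborhoods a bounded number of times, as in \cite{Pet}. The dimension of $K_Y$ is not bounded, so we count net points instead of vertices. Choose a maximal independent set in the graph, and assign to each $x\in Y$ a member $x^*$ adjacent or equal to $x$. For a simplex $\sigma$ put $Z(\sigma)=\{x^*:x\in\sigma\}$. In units of the local value of $h$, this set has diameter at most $4$ and separation at least $1/2$. So it has at most $D=D(n)$ elements.

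For each set $Z$ that occurs, choose $s_Z\in Z$ and put
\[ r_Z=2(A'+2)(4A)^{\#Z}h(s_Z),\qquad V_Z=V(s_Z,r_Z). \]
This uses Step 1 with $\Lambda=2(A'+2)(4A)^D$, which fixes $\eta$. If $Z'\subsetneq Z$, then $Ar_{Z'}\le r_Z/3$ and $|s_Z-s_{Z'}|\le r_Z/2$, so $V_{Z'}\subset V_Z$. The contractible subcomplexes spanned by $V_{Z(\sigma)}$ therefore increase with $\sigma$. By Step 3 they contain $\sigma$ and $g\phi(\sigma)$. The carrier lemma gives $g\phi\simeq\mathrm{id}$.

Thus $\phi$ is a homotopy equivalence. So is $\pi\iota$, because $P_0$ is a deformation retraction.

For the shell, use $f=|x|$ at points with $|s|\ge3R/2$. At the other points use $-|x|$ and reverse the direction $e$. The part of a chart that we use never reaches the other boundary sphere, and the two flows together retract $E$ onto $S$. The proof is otherwise unchanged.
\end{proof}

\subsection{Light tails}

We record two consequences of Assumption \ref{A2}. For $s\in\M$ and $r\le c_2\ell(s)$, where $c_2$ is a small constant,
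\begin{equation}\label{mass}
c\,q(s)r^me^{cu}\le\mu(B(s,r))\le C\,q(s)r^me^{Cu},\qquad u=\frac{r\,\kappa(\jp{s})}{\jp{s}}.
\end{equation}
This is clear for $|s|\le2R_0$, where $u$ is bounded. Otherwise the upper bound follows from the bound on $|\nabla\log q|$. For the lower bound, apply Lemma \ref{cone} to $-\log q$. It gives $q\circ\Phi\ge q(s)e^{cu}$ on the ball in $T_s\M$ with center $-re(s)/2$ and radius $br/64$.

Next suppose the ends are conical. The part of one end with $r\le|x|\le4r$ is connected and is covered by a bounded number of charts. Hence
\begin{equation}\label{osc}
\text{its volume is}\asymp r^m,\text{ and $\log q$ varies on it by at most }C\kappa(r).
\end{equation}
The volume estimate also holds for $r\le|x|\le2r$.

\begin{proof}[Proof of Theorem \ref{light}]
Put $p=q\jp{x}^m$ and $f=-\log p$. Since $\kappa\to\infty$, we may adjust $R_0$ and $b$ so that $f$ is a height function. Along the flow of $e$ we then have
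\begin{equation}\label{growth} \frac{df}{d\log|x|}\asymp\kappa(|x|). \end{equation}
In particular $f\ge c\kappa(\jp{x})-C$. Let $S=\{Np\ge\theta\}$. In case (a), $\theta\in(0,1)$ is an arbitrary fixed number. In case (b), $\theta=(\log N)^{-C_1}$ for a large constant $C_1$. In both cases $\kappa(\jp{s})\le C\log N$ on $S$. We apply Theorem \ref{recon} with $Y=X$ and $h=\delta\rho$.

\emph{The sample lies in $S$.} In case (a), \eqref{osc} and \eqref{growth} show that points $x,y$ in the same end with $|y|\ge|x|$ satisfy
\[ f(y)-f(x)\ge\kappa(|x|)\big(c\log(|y|/|x|)-C\big). \]
So each \emph{band} $\{t\le f\le t+1\}$ meets a bounded number of the dyadic shells $\{2^i\le\jp{x}<2^{i+1}\}$. Its $\mu$-measure is therefore at most $Ce^{-t}$, and $\mathbb{P}(X\not\subset S)\le C\theta$.

In case (b), \eqref{growth} gives $f\asymp|x|^\gamma$ for large $|x|$. Covering by charts gives $\mathrm{vol}(\M\cap B(0,r))\le Cr^C$. Hence $\mu(f>t)\le Ct^Ce^{-t}$, and $X\subset S$ w.h.p.\ if $C_1$ is large.

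\emph{Conditions (R1) and (R2).} Since $h$ is $\delta$-Lipschitz, (R2) holds when $\delta_0\le\eta^2$. In case (a), $\rho\le C\jp{s}$ gives (R1) for small $\delta_0$. In case (b) we show that $\rho\le c_2\ell$ on $S$, which also gives (R1). By \eqref{mass},
\[ N\mu\big(B(s,c_2\ell(s))\big)\ge(\log N)^{-C}\,Np(s)\exp\big(c\jp{s}^{\gamma+a-1}\big). \]
Either $Np(s)\ge\sqrt N$ or $\jp{s}^\gamma\ge c\log N$. Choose $c_0$ with $2c_0<(\gamma+a-1)/\gamma$. In both cases the right side exceeds $\exp((\log N)^{2c_0})$, which is much larger than $k$ and $\log N$. Now use \eqref{VC}.

\emph{Condition (R3).} Put $\epsilon=\eta\delta$. We must find a sample point in $B(s,\epsilon\rho(s))$ for every $s\in S$. The hypotheses imply $\delta\ge1/\log N$, and we may assume $k\ge(\log N)^2$.

Suppose first that $r=\rho(s)\le c_2\ell(s)$. Let $u$ be as in \eqref{mass} and put
\[ w=Nq(s)r^m=Np(s)\big(u/\kappa(\jp{s})\big)^m. \]
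The closed ball of radius $r$ contains $k+1$ points, so \eqref{VC} and \eqref{mass} give $we^{Cu}\ge ck$. If $u\le(\log k)/(2C)$, then $w\ge c\sqrt k$. Otherwise $u\ge1$, so $w\ge c\theta(\log N)^{-m}$, and $e^u\ge k^{c}$. In either case \eqref{mass} yields
\[ N\mu(B(s,\epsilon r))\ge c\,\epsilon^mw\,e^{c\epsilon u}\ge c\,\theta\,\epsilon^m(\log N)^{-m}k^{c\epsilon}\ge c\,\theta\,(\log N)^{cC_0-2m}. \]
For large $C_0$ this exceeds $(\log N)^2$, and the ball meets $X$ by \eqref{VC}. This finishes case (b).

In case (a) there remain the points with $\rho(s)>c_2\ell(s)$. Choose a maximal disjoint family of balls $B_i=B(s_i,\epsilon c_2\ell(s_i)/8)$ with $s_i\in S$. Every ball $B(s,\epsilon c_2\ell(s))$ with $s\in S$ contains some $B_i$, so it suffices that each $B_i$ meets $X$. A band contains at most $C\epsilon^{-m}$ centers. Group the centers according to $\theta e^j\le Np(s_i)<\theta e^{j+1}$. By \eqref{mass}, the probability that some $B_i$ is empty is at most
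\[ C\epsilon^{-m}\sum_{j\ge0}\exp\big(-c\,\epsilon^m\theta\,e^j\,\Omega_{N,j}\big),\qquad
\Omega_{N,j}=\inf_{Np(s)<\theta e^{j+1}}e^{c\epsilon\kappa(\jp{s})}\ge1 . \]
For fixed $j$ the points in the infimum go to infinity with $N$, so $\Omega_{N,j}\to\infty$. Since $\epsilon$ and $\theta$ are fixed, the sum tends to zero by dominated convergence. The total failure probability is at most $C\theta+o(1)$, and $\theta$ is arbitrary.
\end{proof}

From now on put $G(r)=\mu(|x|>r)$.

\begin{proof}[Proof of Proposition \ref{sharp}]
The $\log\log N$ scale here is that of the fixed-radius threshold in \cite{dK2}. Let $x$ be the outermost point and $R=|x|$. Then $NG(R)$ converges in law to an exponential variable, and $G(R)\asymp q(x)R^{m-2}$. So, in probability, $R^2\sim2\log N$ and $Nq(x)R^{-m}=R^{2-2m+o(1)}$.

Given $x$, the other points are independent with density at most $2q$. The expected number of them within $(\log R)/R$ of $x$ is at most $R^{3-2m+o(1)}\to0$.

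On the other hand, $\rho(x)\le C(\log k+\log R)/R$. This follows from \eqref{VC} and \eqref{mass} when the bound is below $c_2\ell(x)$, and from $\rho(x)\le CR$ otherwise. By \eqref{edge}, edges at $x$ are shorter than $(\log R)/R$ if the constant in the proposition is small. So $x$ is isolated w.h.p.
\end{proof}

\subsection{Heavy tails}

\begin{proof}[Proof of Theorem \ref{heavy}]
(a) Since $\kappa$ is bounded, \eqref{osc} gives $G(2r)-G(4r)\ge c(G(r)-G(2r))$. Hence $G(2r)\ge cG(r)$ for large $r$. Put $L=\max\{2,16\delta_1^2\}$, and define radii by
\[ G(r_0)=1/N,\qquad G(r_i)=G(Lr_{i-1})/2\quad(1\le i\le j). \]
Each shell $\{Lr_{i-1}<|x|\le r_i\}$ has measure at least $c(j,L)/N$. So, with probability bounded below, each shell contains exactly one point and all other points lie in $\bar B(0,r_0)$.

On this event $\rho(y)\le2\max\{|y|,r_0\}$ for all $y$ and all $k\le N/2$. Take distinct sample points with $|x|\ge|y|$ and $x$ in a shell. Then $|x|\ge L\max\{|y|,r_0\}$, so
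\[ \frac{|x-y|}{\sqrt{\rho(x)\rho(y)}}\ge\frac{|x|/2}{2|x|/\sqrt L}\ge\delta_1 . \]
The $j$ points in the shells are therefore isolated.

(b) By \eqref{osc}, $G(r)\asymp1/\log\log r$ and $G(r)-G(r^4)\le C/(\log\log r)^2$. So $G(r^4)/G(r)\to1$. Let $x$ be the outermost point and $r$ the second largest norm. W.h.p.\ $r\ge N^8$. Given $r$, we have $|x|>r^4$ with probability $G(r^4)/G(r)$, so this also holds w.h.p. Since $q$ is bounded, a union bound shows that w.h.p.\ all distances in $X$ exceed $N^{-3}$.

On these events, for every $k\le N-2$, we have $\rho(x)\le2|x|$, and $N^{-3}\le\rho(y)\le2r$ for sample points $y\ne x$. If $x$ has no neighbor, then $K$ is disconnected. If it has one, then
\[ \delta>\tfrac14\sqrt{|x|/r}\ge\tfrac14r^{3/2}\ge2rN^3, \]
so all the other points form a clique. Then $x$ is dominated by any of its neighbors, and $K$ is contractible.
\end{proof}

\subsection{The limiting space for power laws}

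\begin{proof}[Proof of Theorem \ref{plus}]
We cut $K$ at a large radius. The inner part reconstructs $\M$, and the outer part is contractible. Constants do not depend on $\delta$, and $o(1)$ refers to $N\to\infty$ with $\delta$ fixed, uniformly in all points. Put $\nu=\alpha/m>1$ and
\[ \xi(x)=(k/N)^{1/m}\jp{x}^{\nu-1},\qquad
\rho_0(x)=\Big(\frac{k}{N\omega_mq(x)}\Big)^{1/m}\asymp\xi(x)\jp{x}. \]

\emph{Step 1: the bandwidth.} For fixed $t$, if $x,y\in\M$ and $|y-x|\le t\rho_0(x)\le\jp{x}/2$, then
\begin{equation}\label{qvar} q(y)/q(x)=1+O(t\,\xi(x))+o(1). \end{equation}
This follows from continuity on bounded sets, where $\rho_0\to0$, and from the asymptotics of $q$ elsewhere. Combine it with the volume estimate, \eqref{VC} and $k/\log N\to\infty$. For $x\in\M$ with $\xi(x)$ below a small constant we obtain
\begin{equation}\label{E1} \rho(x)=\big(1+O(\xi(x))+o(1)\big)\rho_0(x),\qquad d(x,X)=o(\rho_0(x)). \end{equation}
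At the remaining points $\rho(x)\asymp|x|$, because $\rho(x)\le C|x|$ and $N\mu(B(x,t|x|))\le Ct^mk\,\xi(x)^{-m}$ for small $t$. Thus on all of $\M$,
\begin{equation}\label{E2} \rho(x)\asymp\jp{x}\min\{\xi(x),1\}. \end{equation}
In particular there is $c_3\in(0,1)$ with
\begin{equation}\label{mono} \rho(z)/|z|\ge c_3\,\rho(x)/|x|\qquad\text{whenever }|z|\ge|x|\ge R_0. \end{equation}

\emph{Step 2: the inner part.} Let $L$ be a large constant, chosen in Step 3, and let $R$ be the radius at which $\xi=L/\delta^2$. Note that $R\to\infty$ with $N$. Let $K_{\rm in}$, $K_{\rm mid}$ and $K_{\rm out}$ be the subcomplexes spanned by the points with $|x|\le2R$, with $R\le|x|\le2R$, and with $|x|\ge R$.

By \eqref{edge} and \eqref{E2}, an edge $xy$ with $|x|<R$ has length at most $CLR$. Then \eqref{E2} gives $\rho\le C(L)R/\delta^2$ at both endpoints. So the length is in fact at most $C(L)R/\delta<R$ for large $\delta$. Hence $K=K_{\rm in}\cup K_{\rm out}$, with intersection $K_{\rm mid}$.

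Apply Theorem \ref{recon} with $h=\delta\rho$ and $Y=X\cap S$, where $S$ is $\M\cap\bar B(0,2R)$ or the shell. On $S$ we have $h\le CL\jp{s}/\delta$, which gives (R1) for large $\delta$. By \eqref{qvar} and \eqref{E1}, $h$ varies on $B(s,h(s)/\eta)$ by a factor $1+O(L/(\eta\delta))+o(1)$, which gives (R2). Moving a distance $C\rho(s)$ into $S$ along the flow and using \eqref{E1} gives $d(s,Y)\le C\rho(s)$, hence (R3). So $\pi\iota$ restricts to homotopy equivalences $K_{\rm in}\to\M$ and $K_{\rm mid}\to E$.

\emph{Step 3: the outer part.} Delete the vertices of $K_{\rm out}$ in increasing order of norm. Let $x$ be the innermost remaining vertex, and let $z$ be any remaining vertex adjacent or equal to $x$. We look for a sample point $y$ with $|y|>|x|$ that dominates $x$. Put $\tau=\delta\rho(x)/|x|$ and $\Lambda=9/c_3$. Fix $L_1$ with $c_3L_1>2\Lambda$ and $c_3^2L_1^2>18\Lambda$.

\emph{Case $\tau\le L_1$.} For large $\delta$, \eqref{E2} gives $\xi(x)\asymp\tau/\delta$. Since $\xi(x)\ge L/\delta^2$, we have $\tau\ge cL/\delta$ and $\xi(x)\le C\tau^2/L$. Put $\zeta=c_4\tau^2$ and $\lambda=1+\zeta$, where $c_4\le L_1^{-2}$ is a small constant.

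Because $v(x)=x+o(|x|)$, the flow of $v$ leads from $x$ to a point of $\M$ at distance $o(|x|)$ from $\lambda x$. By \eqref{E1} there is a sample point $y=\lambda x+o(|x|)$, and
\begin{equation}\label{gain}
\frac{\rho(y)}{\rho(x)}=\lambda^\nu\big(1+O(\xi(x))+o(1)\big)\ge1+\nu\zeta-\frac{C\zeta}{c_4L}-o(1).
\end{equation}
Put $H^2=\delta^2\rho(x)\rho(z)$, so that $|x-z|<H$ and $H^2\ge c_3\tau^2|x|^2$. As $|z|\ge|x|$,
\[ |\lambda x-z|^2=\lambda|x-z|^2+\zeta\big(\lambda|x|^2-|z|^2\big)\le\lambda H^2+\zeta^2|x|^2. \]
Therefore
\begin{equation}\label{loss} |y-z|^2/H^2\le1+\zeta+(c_4/c_3)\zeta+o(1). \end{equation}
Choose $c_4$ and then $L$ so that $c_4/c_3$ and $C/(c_4L)$ are at most $(\nu-1)/4$. For fixed $\delta$, the number $\zeta$ is bounded away from zero. So for large $N$ we have $|y|>|x|$, and \eqref{gain} exceeds \eqref{loss}. This says $|y-z|^2<\delta^2\rho(y)\rho(z)$, so $y$ dominates $x$.

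\emph{Case $\tau>L_1$.} Any sample point $y$ with
\begin{equation}\label{range} \Lambda|x|\le|y|<c_3^2\tau^2|x|/9 \end{equation}
dominates $x$. Indeed, if $|z|\le2|y|$, then \eqref{mono} gives
\[ |y-z|^2\le9|y|^2<c_3^2\tau^2|y||x|\le\delta^2\rho(y)\rho(z). \]
If $|z|>2|y|$, then $|y-z|\le3|x-z|$, while $\rho(y)\ge9\rho(x)$ by \eqref{mono}. So $y$ is adjacent to $z$ in this case too.

If $\xi(x)\le1$, such a $y$ exists. The shell $\Lambda|x|\le|y|\le2\Lambda|x|$ contains a ball of measure at least $ck/N$, and \eqref{VC} applies.

If $\xi(x)>1$, then $\tau\ge c\delta$, and the endpoints in \eqref{range} have ratio at least $W=c\delta^2$. Let $\Gamma$ be the event that, for some $r\ge R_0$, no sample point has norm in $[r,Wr)$ but some sample point has norm at least $Wr$. Outside $\Gamma$, either $y$ exists or all remaining vertices have norm below $\Lambda|x|$. In the latter case they form a clique, since their distances are at most $2\Lambda|x|<c_3\tau|x|$.

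So $K_{\rm out}$ is contractible outside $\Gamma$. On $\Gamma$ there is $i\ge0$ such that no norm lies in $[2^i,W2^{i-1})$ and some norm exceeds $W2^{i-1}$. Since $G(r)\asymp r^{m-\alpha}$, writing $g_i=N2^{i(m-\alpha)}$ we get, for large $W$,
\[ \mathbb{P}(\Gamma)\le CW^{m-\alpha}\sum_ig_ie^{-cg_i}\le C\delta^{-2(\alpha-m)}. \]

\emph{Step 4: gluing.} Outside $\Gamma$ and the failure of \eqref{VC},
\[ K\simeq K/K_{\rm out}=K_{\rm in}/K_{\rm mid}\simeq\M/E. \]
The last space is the one-point compactification of $\M\cap B(0,R_0)$, which the flow identifies with $\M$.
\end{proof}

\subsection{Arbitrary measures}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $r=e^{-j}$. The function $\ell$ decays at most polynomially. So for large $j$ and $x\in\M\cap\bar B(0,j+1)$, each point of $\M\cap B(x,2r)$ is within $r/(2j)$ of $x+T_x\M$, and each point of the tangent disc of radius $r$ is within $r/(2j)$ of $\M$. Since the sequence is dense, tangent discs certify every fixed large $j$ once $N$ is large. Thus $J\to\infty$.

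Now take $j=J$. Let $x\in X\cap\bar B(0,J+1)$, and let $\Pi$ be the linear space parallel to its certifying disc. The disc is within $r/J$ of $X\subset\M$, so unit vectors of $\Pi$ are within $2/J$ of $T_x\M$. The two spaces have the same dimension, so the converse also holds. Passing from $\M$ to $T_x\M$, then to the disc, and then to $X$, we find that every point of $\M\cap B(x,r/2)$ is within $3r/J$ of $X$.

Hence on $S=\M\cap\bar B(0,J)$ the continuous function $d(\cdot,X)$ takes no value in $(3r/J,r/2)$. The set $S$ deformation retracts onto $\M\cap\bar B(0,R_0)$. This has finitely many components, and for large $N$ each contains a sample point. Therefore $d(\cdot,X)\le3r/J$ on all of $S$. First moving inward along the flow by length $4r/(bJ)$ if necessary, we get $d(s,X\cap S)\le Cr/J$ for all $s\in S$.

Theorem \ref{recon} now applies with $f=|x|$ and $h\equiv r$. The complex on the core is homotopy equivalent to $\M$, and attaching leaves does not change the homotopy type.
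\end{proof}

\begin{proof}[Proof of Proposition \ref{imposs}]
The argument is a diagonal construction in the spirit of \cite{Don}. Suppose such an estimator exists, and let $q_0$ be the standard Gaussian density. We choose disjoint open unit discs $D_i$ tending to infinity, with total $q_0$-mass at most $1/2$, and smooth functions $0<\chi_i\le1$ equal to $1$ outside $D_i$.

Given $D_i$, let $\tilde q_i$ be the normalized restriction of $q_0\chi_1\cdots\chi_{i-1}$ to $\R^2\setminus D_i$. Choose $N_i>N_{i-1}$ so that, from $N_i$ samples of $\tilde q_i$, the estimator returns $1$ with probability at least $3/4$. Then choose $\chi_i$ with $\int_{D_i}q_0\chi_i\le1/(100N_i)$, and require all later discs to have total $q_0$-mass at most $1/(100N_i)$.

The density $q\propto q_0\prod_i\chi_i$ is smooth and positive on $\R^2$. Its total variation distance from $\tilde q_i$ is at most $1/(25N_i)$. So under $q$ the estimator returns $1$ with probability more than $1/2$ at every sample size $N_i$. But $\beta_1(\R^2)=0$.
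\end{proof}

\section{Conclusion}\label{sec7}

On manifolds with conical ends, CkNN removes crackle for all regular tails lighter than every power, and with bounded $\delta$ it does so for no others. Power laws lead instead to the one-point compactification. The aim of a single consistent graph can still be met, for every sampling measure, on tame manifolds without boundary.

Several questions remain. We have not determined the homotopy type of $K$ for power laws when $\delta$ grows quickly, or for light tails when $k$ is fixed and $\delta$ is large. Noncompact boundaries are not treated. The constants in Theorem \ref{light} are far from optimal, and Algorithm 1 is designed for generality rather than for small samples.

\begin{thebibliography}{99}
\bibitem{AFV} M. Adamaszek, F. Frick and A. Vakili, On homotopy types of Euclidean Rips complexes, \emph{Discrete Comput. Geom.} 58 (2017), 526--542.
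\bibitem{ABW} R. J. Adler, O. Bobrowski and S. Weinberger, Crackle: the homology of noise, \emph{Discrete Comput. Geom.} 52 (2014), 680--704.
\bibitem{BS} T. Berry and T. Sauer, Consistent manifold representation for topological data analysis, \emph{Found. Data Sci.} 1 (2019), 1--38.
\bibitem{Bj} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.
\bibitem{BBL} O. Bousquet, S. Boucheron and G. Lugosi, Introduction to statistical learning theory, in \emph{Advanced Lectures on Machine Learning}, Springer, 2004, 169--207.
\bibitem{DDW} T. K. Dey, Z. Dong and Y. Wang, Parameter-free topology inference and sparsification for data on manifolds, \emph{Proc. SODA}, 2017.
\bibitem{Don} D. L. Donoho, One-sided inference about functionals of a density, \emph{Ann. Statist.} 16 (1988), 1390--1420.
\bibitem{Fed} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.
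\bibitem{FR} S. Funke and E. A. Ramos, Smooth-surface reconstruction in near-linear time, \emph{Proc. SODA}, 2002.
\bibitem{Hic} A. Hickok, A family of density-scaled filtered complexes, arXiv:2112.03334.
\bibitem{JH} S. F. Jarner and E. Hansen, Geometric ergodicity of Metropolis algorithms, \emph{Stochastic Process. Appl.} 85 (2000), 341--361.
\bibitem{dK1} H.-L. de Kergorlay, Random \v{C}ech complexes on $\R^d$: decrackling the noise with local scalings, arXiv:1912.10548.
\bibitem{dK2} H.-L. de Kergorlay, Which sampling densities are suitable for spectral clustering on unbounded domains?, arXiv:2104.02147.
\bibitem{Kim} J. Kim, J. Shin, F. Chazal, A. Rinaldo and L. Wasserman, Homotopy reconstruction via the \v{C}ech complex and the Vietoris--Rips complex, arXiv:1903.06955.
\bibitem{Lat} J. Latschev, Vietoris--Rips complexes of metric spaces near a closed Riemannian manifold, \emph{Arch. Math.} 77 (2001), 522--528.
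\bibitem{NSW} P. Niyogi, S. Smale and S. Weinberger, Finding the homology of submanifolds with high confidence from random samples, \emph{Discrete Comput. Geom.} 39 (2008), 419--441.
\bibitem{OA} T. Owada and R. J. Adler, Limit theorems for point processes under geometric constraints (and topological crackle), \emph{Ann. Probab.} 45 (2017), 2004--2055.
\bibitem{Pet} P. Petersen, A finiteness theorem for metric spaces, \emph{J. Differential Geom.} 31 (1990), 387--395.
\end{thebibliography}

\end{document}
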